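\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\F}{{\mathfrak F}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\e}{{\rm e}}
\newcommand{\jt}{\langle t\rangle}
\newcommand{\scal}[2]{\langle{#1},{#2}\rangle}

\begin{document}

\title[Resonance dynamics without the Fermi Golden Rule]{On the dynamics of degenerate quantum resonances\\ without the Fermi Golden Rule}
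\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the propagator of $L_0+\Delta I$, where $L_0$ has embedded eigenvalues of arbitrary finite multiplicity. We show that a limiting absorption principle of any order $r>1$ implies, by itself, a resonance expansion which is uniform in $\Delta$. The Fermi Golden Rule is not assumed, and the resonances may be degenerate and arbitrarily narrow. If the limiting absorption principle is global, the remainder on the unperturbed bound states is $O(\Delta^2(1+t)^{1-r})$, uniformly in the level spacing. This rate is optimal, and for $r<1$ the approximation can fail. The results strengthen theorems of K\"onenberg and Merkli and of Merkli. As an application, the reduced dynamics of a finite system coupled to a thermal Bose field stays within $O(\Delta^2)$ of a semigroup for all times, with no assumption of ergodicity or mixing.
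\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{General setup}

We consider a family of self-adjoint operators
\begin{equation}
L=L_0+\Delta I,\qquad |\Delta|\le\Delta_0\le 1,
\end{equation}
on a Hilbert space $\mathcal H$, with $L_0$ and $I$ self-adjoint. The operator $L_0$ has finitely many eigenvalues $e$, typically embedded in its continuous spectrum. Their eigenprojections $P_e$ have finite rank, and $P=\sum_eP_e$ maps into $\dom(I)$. We ask whether the part of $\e^{itL}$ originating from these eigenvalues is given by finitely many exponentials, with an error which is controlled in $t$ and $\Delta$ simultaneously.

For $Q=P_e$ or $Q=P$, and $z$ in the open lower half plane $\CC_-$, put
$$
R_z=(L-z)^{-1},\qquad R_z^Q=Q^\perp(Q^\perp LQ^\perp-z)^{-1}Q^\perp,\qquad \bar L=P^\perp LP^\perp .
$$
We write $a\prec b$ or $a=O(b)$ if the norm of $a$ is at most $C|b|$, where $C$ is independent of $\Delta$, of time and of the spectral parameter. It may depend on the vectors $\phi,\psi$ below. We set $\jt=1+t$.

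The boundary regularity of a function $f$, analytic in $\CC_-$, over a set $J\subset\RR$ is measured by
\begin{equation}
\label{norm}
\|f\|_{r,J}=\max_{0\le k\le\lceil r\rceil}\ \sup_{x\in J,\ 0<y\le1}\ y^{(k-r)_+}\,|f^{(k)}(x-iy)|,\qquad r>0.
\end{equation}
For integer $r$ this bounds the first $r$ derivatives. For other $r$ it is the usual way to express H\"older regularity of order $r$ up to the real axis.

Fix a dense subspace $\D\subset\mathcal H$ containing $\Ran P$ and $\Ran IP$, and let
$$
\D_1=\{\phi\in\D\cap\dom(L_0)\cap\dom(I)\ :\ L_0\phi,\ I\phi\in\D\}\supset\Ran P.
$$
We assume one of the following two conditions.
\begin{itemize}
\item[{\bf (H1)}] (Local limiting absorption principle of order $(r,s)$, $0<s\le r$.) There is an $\alpha>0$, smaller than the distance between any two eigenvalues of $L_0$, such that for all $e$ and all $\phi,\psi\in\D$,
$$
\|\scal{\phi}{R_z^{P_e}\psi}\|_{r,J_e}\prec1,\qquad \|\scal{\phi}{R_z\psi}\|_{s,J_\infty}\prec1.
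$$
Here $J_e=[e-\alpha,e+\alpha]$ and $J_\infty=\RR\setminus\bigcup_eJ_e$.
\smallskip
\item[{\bf (H2)}] (Global limiting absorption principle of order $r$.) For all $\phi,\psi\in\D$,
$$
\|\scal{\phi}{R_z^{P}\psi}\|_{r,\RR}\prec1 .
$$
\end{itemize}
For small $\Delta$, (H2) implies (H1) with $s=r$ (Lemma \ref{lem:away}). Condition (A2) of K\"onenberg and Merkli \cite{KM} is (H1) with $(r,s)=(3,1)$.\footnote{Our two normalizations cost nothing. The bound on $\alpha$ follows from (A2) at $\Delta=0$. The space $\Ran P$ can be added to $\D$ because $R_zu=(e'-z)^{-1}(u-\Delta R_zIu)$ for $u\in\Ran P_{e'}$, and likewise for $R_z^{P_e}$ if $e\neq e'$.} If $r>1$, then the boundary value
\begin{equation}
\Lambda_e(\Delta)=-P_eIR^{P_e}_{e-i0}IP_e
\end{equation}
exists. The matrix $\Lambda_e=\Lambda_e(0)$ is the level shift operator.

\begin{thm}[Resonance expansion]
\label{thm1}
Assume {\rm (H1)} with $r>1$. There is a $c>0$ such that for $0<|\Delta|<c$ and every $e$, there are an operator $M_e$ on $\Ran P_e$ and linear maps $U_e,W_e:\D\to\Ran P_e$ with the following properties.

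{\bf (1)} For $\phi,\psi\in\D_1$ and $t\ge0$,
\begin{equation}
\label{main1}
\scal{\phi}{\e^{itL}\psi}=\sum_e\scal{U_e\phi}{\e^{itM_e}W_e\psi}+R(t),\qquad R(t)\prec\jt^{-s}+\Delta^2\jt^{1-r}.
\end{equation}

{\bf (2)} We have $U_e\phi=P_e\phi+O(\Delta)$ and $W_e\psi=P_e\psi+O(\Delta)$ for $\phi,\psi\in\D$. Moreover, $\e^{itM_e}\prec1$ for $t\ge0$, and
\begin{equation}
\label{Me}
M_e=e+\Delta P_eIP_e+\Delta^2\Lambda_e(\Delta)+O\big(|\Delta|^3\|P_eIP_e\|+\Delta^4\big).
\end{equation}

{\bf (3)} The real eigenvalues of the $M_e$ are semisimple. They are exactly the eigenvalues of $L$, with the same multiplicities. If $\Pi_E$ and $Q_E$ are the spectral projections of $L$ and of $M_e$ for such an eigenvalue $E$, then
\begin{equation}
\label{proj}
\scal{\phi}{\Pi_E\psi}=\scal{U_e\phi}{Q_EW_e\psi},\qquad\phi,\psi\in\D .
\end{equation}
\end{thm}

Under the global condition we can split off the motion in the continuum. What remains of the error is both small and decaying.

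\begin{thm}[Smallness of the remainder]
\label{thm2}
Assume {\rm (H2)} with $r>1$. There is a $c>0$ such that for $0<|\Delta|<c$ there are operators $M=PLP+O(\Delta^2)$ and $Z=1+O(\Delta^2)$ on $\Ran P$ for which the following holds for all $t\ge0$.

{\bf (1)} On $\Ran P$,
\begin{equation}
\label{main2}
P\e^{itL}P-\e^{itM}Z\prec\Delta^2\jt^{1-r},\qquad P\e^{itL}P-\e^{itM}\prec\Delta^2 .
\end{equation}
The constants here, and $c$, depend only on $r$, on the rank of $P$ and on upper bounds for $\|L_0P\|$, $\|IP\|$ and $\|PIR_z^PIP\|_{r,\RR}$. They do not depend on the gaps between the eigenvalues of $L_0$.

{\bf (2)} There are linear maps $U,W:\D\to\Ran P$ such that for $\phi,\psi\in\D$ we have $U\phi=P\phi+O(\Delta)$, $W\psi=P\psi+O(\Delta)$ and
\begin{equation}
\label{main3}
\scal{\phi}{\e^{itL}\psi}-\scal{U\phi}{\e^{itM}W\psi}-\scal{\phi}{\e^{it\bar L}P^\perp\psi}\prec\frac{|\Delta|\log(2+t)}{\jt^{r}}+\frac{\Delta^2}{\jt^{r-1}} .
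\end{equation}
\end{thm}

\begin{thm}[Optimality]
\label{thm3}
For every non-integer $r>0$ there is a model satisfying {\rm (H2)} of order $r$, with $P=|u\rangle\langle u|$ of rank one, for which $A(t)=\scal{u}{\e^{itL}u}$ behaves as follows.

{\bf (1)} If $r>1$, there is a $c>0$ such that for all small $\Delta$, and every finite linear combination $p(t)$ of functions $t^k\e^{it\zeta}$ with $\zeta\in\CC$ and $k=0,1,\ldots$,
$$
\limsup_{t\to\infty}\,t^{r-1}|A(t)-p(t)|\ge c\Delta^2 .
$$

{\bf (2)} If $r<1$, then $\ \liminf_{\Delta\to0}\ \inf_{Z,M\in\CC}\ \sup_{t\ge0}|A(t)-\e^{itM}Z|>0$.
\end{thm}

When the Fermi Golden Rule does hold, $M_e$ can be replaced by an explicit matrix. The following condition is used only for this purpose.
\begin{itemize}
\item[{\bf (F)}] For all $e$, we have $P_eIP_e=0$ and $\Lambda_e(\Delta)=\Lambda_e+O(\Delta)$. The real eigenvalues of $\Lambda_e$ are algebraically simple, and for small $\Delta\ne0$ their number equals the number of eigenvalues of $L$ near $e$.
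\end{itemize}
Under (F), let $M_e^{(2)}$ be the matrix obtained from $e+\Delta^2\Lambda_e$ by replacing its real eigenvalues, in increasing order, by the eigenvalues of $L$ near $e$.

\begin{cor}
\label{cor:fgr}
Assume {\rm (F)} and {\rm (H2)} with $r=2$. For small $\Delta\neq0$, $\phi,\psi\in\D$ and all $t\ge0$,
\begin{equation}
\label{fgr}
\scal{\phi}{\e^{itL}\psi}=\sum_e\scal{\phi}{\e^{itM_e^{(2)}}P_e\psi}+\scal{\phi}{\e^{it\bar L}P^\perp\psi}+O(\Delta).
\end{equation}
\end{cor}

\medskip
\noindent{\bf Remarks and discussion.}
\smallskip

1. Theorem 1.1 of \cite{KM} gives an expansion with remainder $O(1/t)$. In addition to (H1) of order $(3,1)$, it requires that $P_eIP_e=0$ (condition (A1) there), differentiability in $\Delta$ (A3), simplicity of the spectrum of $\Lambda_e$ together with the Fermi Golden Rule (A4), and that at most one simple eigenvalue of $L$ survives near each $e$. Theorem \ref{thm1} needs none of these additional assumptions. If they hold, then by \eqref{Me} the matrix $\Delta^{-2}(M_e-e)=\Lambda_e+O(\Delta)$ has simple spectrum. Diagonalizing it in \eqref{main1} and using \eqref{proj} gives back the expansion of \cite{KM}.

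2. For the spin-boson model, \cite{KM} establishes (H2) with $r=3$. The remainder in \eqref{main1} is then $O(\jt^{-3}+\Delta^2\jt^{-2})$.

3. Merkli \cite{M1} proves an expansion of the form \eqref{fgr} with error $O(|\Delta|^{1/4})$, assuming $r=2$, the Fermi Golden Rule and simple resonances. The order $\Delta$ in \eqref{fgr} cannot be improved, since $P\e^{itL}P^\perp$ is in general of first order at fixed $t$.

4. Resonance widths may be of different orders in $\Delta$, or smaller than any power, and $M_e$ may have Jordan blocks at non-real eigenvalues. For this reason we keep $\e^{itM_e}$ in one piece. Without (F), one cannot drop the error term of \eqref{Me} in the exponent.

5. By Theorem \ref{thm3}(1), the exponent $r-1$ cannot be raised for any $r>1$. (For integer $r$, use the model of a slightly higher order.) The endpoint $r=1$ is not settled here. Our constants grow with the rank of $P$.

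\subsection{History, relation to other work}

When an analytic spectral deformation is available, resonances are eigenvalues of the deformed operator, and the matrix $M_e$ comes from a Riesz projection. The resulting decay law is due to Hunziker \cite{Hu}. For open systems, analyticity and the Fermi Golden Rule yield a Markovian approximation with error $O(\Delta^2)$ for all times \cite{KM2,M0}.

Resonance theories under finite smoothness were developed in \cite{Or,SW,MS,CS}. The sharpest estimates concern a \emph{simple} eigenvalue. Cattaneo, Graf and Hunziker \cite{CGH} assume the Fermi Golden Rule and use a spectral cutoff. For a Feshbach function with $r$ continuous derivatives they obtain the remainders $\Delta^2|\log|\Delta||\,\jt^{1-r}$ and $\Delta^2\jt^{2-r}$. Jensen and Nenciu \cite{JN} obtain the error $O(\Delta^2)$, without decay in time, and do not need the Fermi Golden Rule. Cornean, Jensen and Nenciu \cite{CJN} show that a Dini continuous first derivative suffices for this. They set the degenerate case aside as far more complicated and refer to \cite{JN2,Or,Hu,MS} for what is known about it. For $r>1$, the second bound in \eqref{main2} is the analogue of their estimate for arbitrary multiplicity.

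Degeneracy cannot be avoided for Liouville operators, and the works closest to ours are \cite{KM} and \cite{M1,M2}, discussed above. We take the framework from \cite{KM}. A different line of work bounds the residual of master equations for Gaussian baths \cite{NR,AN}. Such residuals accumulate in time unless the approximating semigroup is mixing. Under a mixing assumption, Pei and Chen \cite{PC} recently obtained an $O(\Delta^2)$ error for all times in this way. We know of no earlier expansion that is uniform in $t$ and $\Delta$, allows arbitrary multiplicities, and assumes only finite smoothness.

Several of our tools are borrowed. Replacing the Feshbach function by a Taylor polynomial is the method of \cite{CGH}. We use one such approximation on each dyadic scale, which is a discrete form of almost analytic extension \cite{Dy}. Resonances of non-analytic potentials are defined through analytic approximations in \cite{MRS}. Contours chosen to pass between clusters of resonances are familiar from semiclassical expansions \cite{BZ}, and our treatment of multiple poles rests on \cite{GS}. The new steps are Lemma \ref{lem:lines}, which controls the approximate continuations on all scales without information on the resonances, and the assembly of the poles from all scales into one matrix.

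\subsection{Outline of the proof of Theorems \ref{thm1} and \ref{thm2}}

Let $Q=P_e$ or $Q=P$ and identify $\Ran Q$ with $\CC^m$. The Feshbach map gives, for $z\in\CC_-$,
\begin{equation}
\label{fesh1}
F(z):=QR_zQ=\F(z)^{-1},\qquad \F(z)=H-z+\Sigma(z),
\end{equation}
where $H=QLQ$ and $\Sigma(z)=-\Delta^2QIR_z^QIQ$. It also gives
\begin{equation}
\label{fesh2}
\scal{\phi}{R_z\psi}=a(z)F(z)b(z)+\scal{\phi}{R_z^Q\psi},
\end{equation}
with the row and column vectors
\begin{equation}
\label{ab}
a(z)=\langle\phi|\,(Q-\Delta R_z^QIQ),\qquad b(z)=(Q-\Delta QIR_z^Q)\psi .
\end{equation}
See \cite[Appendix B]{KM}. The proof in \cite{KM} diagonalizes $\Sigma(z)$ smoothly in $z$, which is impossible in our generality.

Instead, we cut a rectangle above the real axis into strips at heights of order $2^{-k}$. In the $k$th strip we replace $\Sigma$ by an analytic approximation $\Sigma_k$. Consecutive approximations differ by $O(\Delta^2h^r)$ at height $h$. We show that the cuts can be placed so that, on them, the inverse of the approximate Feshbach matrix is bounded by a constant times $\|F(x-ih)\|$. Since $L$ is self-adjoint, the square of this quantity has integral $O(1/h)$. The jump of the inverse across a cut therefore has $L^1$ norm $O(\Delta^2h^{r-1})$, which is summable over the scales precisely when $r>1$.

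The piecewise meromorphic continuation of $F$ has $m$ poles in total. Their principal parts add up to $(M-z)^{-1}Z$. The rest of $F$ is a Cauchy integral of the jumps, and at time $t$ the dominant jump is the one at height $h\sim1/t$.

\section{Application to open quantum systems}

\subsection{Setup}

We use the positive temperature representation described in \cite[Section 2.1]{KM}. The Hilbert space is $\mathcal H=\CC^{d_0}\otimes\CC^{d_0}\otimes\mathcal F$, where $\mathcal F$ is the bosonic Fock space over $L^2(\RR\times S^2)$, with vacuum $\Omega$, number operator $\mathsf N$ and fields $\varphi(f)=(a^*(f)+a(f))/\sqrt2$. We write $u$ for the variable in $\RR$. The free Liouvillean and the projection onto its eigenvectors are
$$
L_0=H_{\rm S}\otimes1-1\otimes H_{\rm S}+d\Gamma(u),\qquad P=1\otimes1\otimes|\Omega\rangle\langle\Omega|,
$$
with $H_{\rm S}$ real and diagonal. At inverse temperature $\beta$, a form factor $g$ on $\RR^3$ is represented by
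$$
g_\beta(u,\cdot)=\Big(\frac{u|u|}{1-\e^{-\beta u}}\Big)^{1/2}
\begin{cases}g(u,\cdot),&u\ge0,\\ -\bar g(-u,\cdot),&u<0.\end{cases}
$$
It satisfies $\e^{-\beta u/2}g_\beta(u,\cdot)=-\bar g_\beta(-u,\cdot)$. System observables $A$ are matrices acting on the first factor. If $\Omega_0\in\Ran P$ is the uncoupled KMS vector, then $\iota(A)=A\Omega_0$ is a linear bijection from the matrices onto $\Ran P$.

\subsection{The spin-boson model at arbitrary coupling and detuning}

Consider a spin with tunneling element $\Delta$ and detuning $\omega_0$, coupled with strength $q_0\in\RR$ and form factor $g$. After the polaron transformation \cite{KMS,KM}, its Liouvillean is $L=L_0+\Delta I$, where $H_{\rm S}=\frac12\omega_0\sigma_z$ and
$$
I=-\tfrac12(\mathcal V-\mathsf J\mathcal V\mathsf J),\qquad \mathcal V=\sigma_+\otimes1\otimes\e^{2i\varphi(f_\beta)}+{\rm h.c.},\qquad f_\beta=(-\tfrac i2q_0g/u)_\beta .
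$$
Here $\mathsf J$ is the modular conjugation. Suppose that $\partial_u^jf_\beta\in L^2$ for $j\le9$. We quote two facts from \cite[Section 2.2]{KM}.

First, by Theorem 2.3 there with $\mu=4$ and the discussion following it, (H2) holds with $r=3$. The space $\D$ consists of the vectors for which $\|\mathsf N^4(1+d\Gamma(i\partial_u)^2)^2\psi\|$ is finite.

Second, if $\omega_0\ne0$ and the golden rule relaxation rate $\tau^{-1}$ defined there is positive, then (F) holds. The level shift operators have the simple eigenvalues $0$, $i/\tau$ and $\pm x+i/(2\tau)$, with $x$ real, and the KMS vector spans the kernel of $L$.

\begin{cor}
For all $q_0,\omega_0\in\RR$ and small $\Delta\neq0$, the conclusions of Theorems \ref{thm1} and \ref{thm2} hold with $r=s=3$. If $\omega_0\ne0$ and $0<\gamma<1/(2\tau)$, then for small $\Delta\neq0$ and $\phi,\psi\in\D_1$,
$$
\scal{\phi}{\e^{itL}\psi}-\scal{\phi}{\Pi_0\psi}\prec\e^{-\gamma\Delta^2t}+\jt^{-3}+\Delta^2\jt^{-2}.
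$$
\end{cor}

\begin{proof}
The first claim follows from (H2) and Lemma \ref{lem:away}. For the second, diagonalize $M_e$ as in Remark 1.
\end{proof}

The first claim covers two cases excluded in \cite{KM}: the case $\tau^{-1}=0$, and the unbiased model $\omega_0=0$, for which $P_0IP_0\neq0$.

\subsection{Markovian approximation without mixing}

Now let $H_{\rm S}$ be arbitrary and let the coupling be linear, with a hermitian matrix $G$:
$$
I=\sum_{\nu=1,2}G_\nu\otimes\varphi(g_\nu),\qquad G_1=G\otimes1,\quad G_2=-1\otimes\bar G,\quad g_1=g_\beta,\quad g_2=\e^{-\beta u/2}g_\beta .
$$
For a reservoir initially in equilibrium, the reduced Heisenberg dynamics $T_t$ is defined by $P\e^{itL}A\e^{-itL}P=T_t(A)P$. In this model (H2) is a smoothness requirement on the form factor. It is proved with $r=2$ in \cite[Theorem 3.1]{M2} for a class of four times differentiable form factors; see also \cite{DJ}.

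\begin{thm}
\label{thm:markov}
Assume that $g_\beta,\partial_ug_\beta\in L^2(\RR\times S^2)$ and that {\rm (H2)} holds for some $r>1$. For small $\Delta$ there is a linear map $\mathcal G_\Delta$ on the $d_0\times d_0$ matrices such that
$$
\sup_{t\ge0}\|T_t-\e^{t\mathcal G_\Delta}\|\prec\Delta^2 .
$$
\end{thm}

There is no condition on $H_{\rm S}$ or $G$. The system may have several stationary states, or relax only through processes of high order. We do not claim that $\e^{t\mathcal G_\Delta}$ is completely positive.

\begin{proof}
Put $\mathcal G_\Delta=i\,\iota^{-1}M\iota$, with $M$ from Theorem \ref{thm2}, and write $A_t=\e^{itL}A\e^{-itL}$. By \eqref{main2}, it is enough to show that for $\|A\|\le1$,
\begin{equation}
\label{red}
PA_t\Omega_0-P\e^{itL}A\Omega_0\prec\Delta^2 .
\end{equation}
The perturbed KMS vector $\Omega_\Delta=\e^{-\beta(L_0+\Delta G_1\otimes\varphi(g_1))/2}\Omega_0$ lies in the kernel of $L$ and is the sum of its norm convergent Dyson series in $\Delta$ \cite{BFS,DJP}. Thus $\Omega_\Delta=\Omega_0+\Delta\Omega_1+O(\Delta^2)$, where
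$$
\Omega_1=\sum_ea^*(f_e)P_eG_1\Omega_0,\qquad f_e=\frac{\e^{-\beta(u+e)/2}-1}{\sqrt2\,(u+e)}\,g_\beta .
$$
Since $A_t\Omega_\Delta=\e^{itL}A\Omega_\Delta$, the left side of \eqref{red} equals
\begin{equation}
\label{red2}
\Delta\big(P\e^{itL}A\Omega_1-PA_t\Omega_1\big)+O(\Delta^2).
\end{equation}

The function $f_e$ is $g_1+g_2$ times a bounded function of $u$ with bounded derivative. Hence $u\mapsto\scal{g_\nu(u,\cdot)}{f_e(u,\cdot)}_{L^2(S^2)}$ belongs to $H^1(\RR)$, and its Fourier transform is integrable. The Dyson series shows that $\e^{itL}$ preserves $\bigcap_{c>0}\dom(\e^{c\mathsf N})$. On this domain we have the pull-through formula
\begin{gather*}
\e^{itL}a^*(f_e)\e^{-itL}=a^*(\e^{itu}f_e)+B_t,\\
B_t=\frac{i\Delta}{\sqrt2}\sum_\nu\int_0^t\scal{g_\nu}{\e^{i(t-t')u}f_e}\,\e^{it'L}G_\nu\e^{-it'L}dt'.
\end{gather*}
Therefore $B_t\prec|\Delta|$ for all $t\in\RR$. As $Pa^*(\cdot)=0$ and $A$ commutes with $a^*(\cdot)$, we get
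$$
P\e^{itL}Aa^*(f_e)P=PB_t\e^{itL}AP,\qquad PA_ta^*(f_e)P=P\e^{itL}[A,B_{-t}]\e^{-itL}P .
$$
Both are $O(\Delta)$, so \eqref{red2} is $O(\Delta^2)$.
\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}

Throughout this section $r>1$, $n=\lceil r\rceil$ and $\ell=n+1$. We record some elementary facts. The norms \eqref{norm} increase with $r$. By Leibniz' rule, $\|fg\|_{r,J}\le C_r\|f\|_{r,J}\|g\|_{r,J}$, so $\|(1+f)^{-1}\|_{r,J}\le2$ if $\|f\|_{r,J}$ is small. If $[x-w,x+w]\subset J$ and $w\le1/2$, Cauchy's estimate gives, for every $k\ge0$,
\begin{equation}
\label{cauchy}
|f^{(k)}(x-iw)|\le C_{k,r}\,w^{-(k-r)_+}\|f\|_{r,J}.
\end{equation}
The same holds with $s$ in place of $r$.

Since $F$ is a compression of $R_z$, we have for $y>0$
\begin{equation}
\label{apriori}
\begin{gathered}
\|F(x-iy)\|\le y^{-1},\qquad \|F'(x-iy)\|\le y^{-2},\\
\int_\RR\|F(x-iy)\|^2dx\le\frac{\pi m}y,\qquad\int_\RR\|F'(x-iy)\|dx\le\frac{\pi m}y .
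\end{gathered}
\end{equation}
Indeed, both integrands are bounded by the squared Hilbert--Schmidt norm of $R_{x-iy}Q$, whose integral is $\pi m/y$ by the spectral theorem. Integrating $F'$ vertically, we find for an interval $K$ and $y\le1$
\begin{equation}
\label{apriori2}
\int_K\|F(x-iy)\|dx\le|K|+\pi m\log(1/y).
\end{equation}

Finally, let $R(t)$ be continuous and polynomially bounded, and define its transform $\rho(z)=-i\int_0^\infty\e^{-itz}R(t)dt$ for $z\in\CC_-$. The transform of $\e^{itL}$ is $R_z$. Fourier inversion gives
\begin{equation}
\label{inv}
|R(t)|\le\frac{\e^{wt}}{2\pi t^\ell}\int_\RR|\rho^{(\ell)}(x-iw)|\,dx,\qquad t,w>0.
\end{equation}

\subsection{Estimates for $z$ near the eigenvalues}

Let $K_0$ be a compact interval containing $\spec(H)$, let $0<d\le1/8$, and put $K_j=K_0+[-jd,jd]$ for $j=1,2$. In this subsection, $\|f\|_r$ stands for $\|f\|_{r,K_2}$, and all constants depend only on $m$, $r$, $d$ and $K_0$. We consider row and column valued analytic functions on $\CC_-$ of the form
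\begin{equation}
\label{split}
a=a^0+a^1,\quad b=b^0+b^1,\qquad |a^0|,|b^0|\le1,\quad\|a^1\|_r,\|b^1\|_r\le\delta\le1,
\end{equation}
with $a^0$ and $b^0$ constant.

\begin{prop}
\label{prop}
There is an $\epsilon_0>0$ such that the following holds if $\|\Sigma\|_r\le\epsilon\le\epsilon_0$. There are $m\times m$ matrices $M$, $Z$ with
$$
\|M-H\|+\|Z-1\|\le C\epsilon,\qquad\spec(M)\cap\CC_-=\emptyset,
$$
and linear maps $X$, $Y$, sending row and column valued functions of finite norm $\|\cdot\|_r$ to constant rows and columns. For constant $a$ and $b$ we have $X[a]=a$ and $Y[b]=Zb$. For $a,b$ as in \eqref{split},
\begin{equation}
\label{XY}
|X[a]-a^0|+|Y[b]-b^0|\le C(\epsilon+\delta),
\end{equation}
and the function $\rho(z)=a(z)F(z)b(z)-X[a](M-z)^{-1}Y[b]$ satisfies, for $0<w\le d/2$,
\begin{align}
\sup_{x\in K_1}|\rho(x-iw)|&\le C(\epsilon+\delta)w^{\sigma-1},\qquad\sigma=\min\{r-1,\tfrac12\},\label{rho1}\\
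\int_{K_1}|\rho^{(\ell)}(x-iw)|\,dx&\le Cw^{r-\ell}\Big(\frac\epsilon w+\delta\log\frac1w\Big).\label{rho2}
\end{align}
\end{prop}

\subsubsection{Approximate continuation}

For $f$ analytic in $\CC_-$ and $h>0$, the function
$$
\mathcal T_hf(z)=\sum_{j=0}^{n-1}\frac{(ih)^j}{j!}f^{(j)}(z-ih)
$$
is analytic for $\Im z<h$. Its $h$-derivative telescopes:
\begin{equation}
\label{tele}
\partial_h\mathcal T_hf(z)=-i\frac{(ih)^{n-1}}{(n-1)!}f^{(n)}(z-ih).
\end{equation}
Put $h_k=2^{2-k}d$ and $f_k=\mathcal T_{h_k}f$ for $k\ge0$. If $\Re z\in K_2$ and $-d\le\Im z\le h_k/2$, then
\begin{gather}
|f_k(z)|\le C\|f\|_r,\qquad|f_k(z)-f(z-ih_k)|\le Ch_k\|f\|_r,\label{T1}\\
|f_k(z)-f_{k-1}(z)|\le Ch_k^r\|f\|_r\qquad(k\ge1).\label{T2}
\end{gather}
The bounds \eqref{T1} hold because $n-1<r$. For \eqref{T2}, integrate \eqref{tele} over $h_k\le h\le2h_k$, where $|f^{(n)}(z-ih)|\le(h_k/2)^{r-n}\|f\|_r$. Constant functions are left unchanged by $\mathcal T_h$. We define
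$$
\F_k(z)=H-z+\Sigma_k(z).
$$

\subsubsection{Choice of the cuts}

\begin{lem}
\label{lem:lines}
If $\epsilon_0$ is small enough, then for every $k\ge1$ there is a $y_k\in[h_k/4,h_k/2)$ such that $\F_j(x+iy_k)$ is invertible for $x\in K_2$ and $j=k-1,k$, with
\begin{equation}
\label{lines}
\|\F_j(x+iy_k)^{-1}\|\le C\,\|F(x-ih_k)\| .
\end{equation}
Neither $\epsilon_0$ nor $C$ depends on $k$.
\end{lem}

\begin{proof}
Write $h=h_k$ and $B(x)=hF(x-ih)$. By \eqref{apriori}, we have $\|B\|\le1$, $\|B'\|\le1/h$ and $\int\|B\|^2dx\le\pi mh$.

Divide $K_2$ into intervals of length between $h/8$ and $h/4$. Call such an interval \emph{resonant} if it contains a point $\xi$ with $\|B(\xi)\|>1/2$, and mark one such point in it. On a resonant interval $\|B\|\ge1/4$. Hence there are at most $128\pi m$ marked points, and the matrices $\F(\xi-ih)$, with $\xi$ marked, have at most $128\pi m^2$ eigenvalues $\lambda$ altogether. We can therefore choose $\theta\in[5/4,3/2)$ such that all these eigenvalues satisfy
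\begin{equation}
\label{theta}
|\Im\lambda-\theta h|\ge\kappa h,\qquad\kappa=(4000m^2)^{-1}.
\end{equation}
Set $y_k=(\theta-1)h$.

Let $z=x+iy_k$ with $x\in K_2$. If $x$ lies in a resonant interval, let $\xi$ be its marked point. Otherwise let $\xi=x$. Define $\omega$ by $z=\xi-ih+\omega h$, so that $\Im\omega=\theta$ and $|\omega|\le2$. By \eqref{T1} and the bound $\|\Sigma'\|\le\epsilon$, we have $\Sigma_j(z)=\Sigma(\xi-ih)+O(\epsilon h)$. Thus
\begin{equation}
\label{freeze}
\F_j(z)=\F(\xi-ih)-\omega h+O(\epsilon h)=\F(\xi-ih)\big[1-\omega B(\xi)+O(\epsilon)\big].
\end{equation}

We claim that $D=1-\omega B(\xi)$ satisfies $\|D^{-1}\|\le C$. In the non-resonant case $\omega=i\theta$ and $\|\omega B(\xi)\|\le3/4$. In the resonant case, the eigenvalues of $D$ are $(\lambda-\omega h)/\lambda$, with $\lambda\in\spec\F(\xi-ih)$. By \eqref{theta} and $|\lambda|\le|\lambda-\omega h|+2h$, their moduli are at least $\kappa/(\kappa+2)$. Therefore
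$$
\|D^{-1}\|\le\frac{\|D\|^{m-1}}{|\det D|}\le3^{m-1}(1+2/\kappa)^m .
$$
For small $\epsilon_0$, \eqref{freeze} now gives $\|\F_j(z)^{-1}\|\le C\|F(\xi-ih)\|$. In both cases $\|F(\xi-ih)\|\le4\|F(x-ih)\|$.
\end{proof}

\subsubsection{Counting the poles}

Let $\cR=K_2+i[-d,d]$ and let $\gamma_k=K_2+iy_k$, oriented from left to right. Note that $d>y_1>y_2>\cdots>0$. Fix $N\ge1$. The segments $\gamma_1,\ldots,\gamma_N$ cut $\cR$ into rectangles $\cR_0,\ldots,\cR_N$, numbered from the top. The last one contains $\cR\cap\CC_-$.

The function $\F_k$ is analytic in a neighbourhood of $\cR_k$. It is invertible on $\partial\cR_k$, by Lemma \ref{lem:lines} and because $\|(H-z)^{-1}\|\le1/d$ on $\partial\cR$.

\begin{lem}
\label{lem:count}
Let $\nu_k$ be the number of zeros of $\det\F_k$ in $\cR_k$, counted with multiplicity. For small $\epsilon_0$ and all $N$, we have $\sum_{k=0}^N\nu_k=m$.
\end{lem}

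\begin{proof}
On $\partial\cR\cap\partial\cR_k$ we have $\det\F_k=\e^{p_k}\det(H-z)$, where
$$
p_k=\log\det\big(1+(H-z)^{-1}\Sigma_k\big)=O(\epsilon).
$$
On $\gamma_k$ we have $\det\F_{k-1}=\e^{q_k}\det\F_k$, where by \eqref{T2} and \eqref{lines},
$$
q_k=\log\det\big(1+\F_k^{-1}(\Sigma_{k-1}-\Sigma_k)\big)=O(\epsilon h_k^{r-1}).
$$
Both logarithms are principal values. As they are small, $q_k=p_{k-1}-p_k$ at the two endpoints of $\gamma_k$.

Now add the integrals of $d\log\det\F_k$ over the boundaries $\partial\cR_k$. The factor $\det(H-z)$ contributes $2\pi im$. The segment $\gamma_k$ contributes the increment of $q_k$ between its endpoints. The functions $p_k$ together contribute minus the sum of the increments of $p_{k-1}-p_k$ between these same points. The last two contributions cancel.
\end{proof}

Let $g_k=a_k\F_k^{-1}b_k$, and let $S_N(z)$ be the sum, over $0\le k\le N$, of the principal parts of $g_k$ at its poles in $\cR_k$. Apply Lemma \ref{lem:real} at each zero of $\det\F_k$ in $\cR_k$ and form the direct sum. By Lemma \ref{lem:count} the total size is $m$. So there are an $m\times m$ matrix $M_N$ and linear maps $X_N$, $Y_N$, all independent of $a$ and $b$, with
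\begin{equation}
\label{SN}
S_N(z)=X_N[a](M_N-z)^{-1}Y_N[b].
\end{equation}

\subsubsection{Proof of Proposition \ref{prop}}

Let $g^0(z)=a^0(H-z)^{-1}b^0$. Define a complex measure $\mu_N$ by
$$
2\pi i\,d\mu_N(\zeta)=\begin{cases}(g_k-g^0)(\zeta)\,d\zeta&\text{on }\partial\cR\cap\partial\cR_k,\quad0\le k\le N,\\ (g_{k-1}-g_k)(\zeta)\,d\zeta&\text{on }\gamma_k,\quad1\le k\le N,\end{cases}
$$
where $\partial\cR$ is positively oriented. Apply the residue theorem to $g_k(\zeta)/(\zeta-z)$ on each $\cR_k$, and to $g^0(\zeta)/(\zeta-z)$ on $\cR$. Away from the poles, this gives
\begin{equation}
\label{rep}
\int\frac{d\mu_N(\zeta)}{\zeta-z}=\begin{cases}g_N(z)-S_N(z),&z\in\CC_-\cap\operatorname{int}\cR,\\ g^0(z)-S_N(z),&z\notin\cR .\end{cases}
\end{equation}

On $\partial\cR$, the density of $\mu_N$ is bounded by $C(\epsilon+\delta)$. On $\gamma_k$ we use the identity $\F_{k-1}^{-1}-\F_k^{-1}=\F_{k-1}^{-1}(\Sigma_k-\Sigma_{k-1})\F_k^{-1}$ together with \eqref{T1}, \eqref{T2} and \eqref{lines} to get
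$$
|(g_{k-1}-g_k)(x+iy_k)|\le Ch_k^r\big(\epsilon\|F(x-ih_k)\|^2+\delta\|F(x-ih_k)\|\big).
$$
By \eqref{apriori} and \eqref{apriori2}, it follows that
\begin{equation}
\label{mass}
|\mu_N|(\gamma_k)\le Ch_k^r\Big(\frac\epsilon{h_k}+\delta\log\frac1{h_k}\Big).
\end{equation}
These bounds are summable, since $r>1$. The restriction of $\mu_N$ to $\gamma_k$ does not depend on $N\ge k$. The density on $\partial\cR$ is eventually constant in $N$ at each point above the real axis, and it converges at each point below, by \eqref{T1}. Hence $\mu_N$ converges in total variation to a measure $\mu$, and all these measures have total variation at most $C(\epsilon+\delta)$.

Expanding the second line of \eqref{rep} at $z=\infty$ yields
\begin{equation}
\label{mom}
X_N[a]\,M_N^j\,Y_N[b]=a^0H^jb^0-\int\zeta^jd\mu_N(\zeta),\qquad j=0,1 .
\end{equation}
On constant $a$ and $b$, the maps $X_N$ and $Y_N$ are given by $m\times m$ matrices: $X_N[a]=a\mathsf X$ and $Y_N[b]=\mathsf Yb$. By \eqref{mom} with $j=0$ and $\delta=0$, we have $Z_N:=\mathsf X\mathsf Y=1+O(\epsilon)$. In particular $\mathsf X$ is invertible. Replacing $X_N[a]$, $M_N$, $Y_N[b]$ by $X_N[a]\mathsf X^{-1}$, $\mathsf XM_N\mathsf X^{-1}$, $\mathsf XY_N[b]$ does not affect \eqref{SN}. So we may assume that $\mathsf X=1$ and $\mathsf Y=Z_N$.

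Taking one or both of $a$, $b$ constant in \eqref{mom}, we now see that $Z_N$, $M_NZ_N$, $X_N[a]Z_N$ and $Y_N[b]$ converge as $N\to\infty$. They are equal to $1+O(\epsilon)$, $H+O(\epsilon)$, $a^0+O(\epsilon+\delta)$ and $b^0+O(\epsilon+\delta)$, respectively. The limits $Z$, $M$, $X$, $Y$ of $Z_N$, $M_N$, $X_N$, $Y_N$ therefore exist. They satisfy \eqref{XY} and the stated bounds on $M-H$ and $Z-1$. The first line of \eqref{rep} becomes
\begin{equation}
\label{rep2}
\rho(z)=\int\frac{d\mu(\zeta)}{\zeta-z},\qquad z\in(\CC_-\cap\operatorname{int}\cR)\setminus\spec(M).
\end{equation}
For constant $a$ and $b$, this shows that $(M-z)^{-1}Z$ has no pole in $\CC_-\cap\operatorname{int}\cR$. All eigenvalues of $M$ lie within $C\epsilon<d$ of $\spec(H)$, so none is in $\CC_-$.

It remains to estimate \eqref{rep2} at $z=x-iw$, with $x\in K_1$ and $w\le d/2$. Such a point has distance at least $d/2$ from $\partial\cR$. The contribution of $\partial\cR$ to $\rho$ and to $\rho^{(\ell)}$ is thus $O(\epsilon+\delta)$, which is compatible with \eqref{rho1} and \eqref{rho2}. By \eqref{mass}, the segments $\gamma_k$ contribute to $|\rho(z)|$ at most
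$$
C(\epsilon+\delta)\sum_k\frac{h_k^\sigma}{h_k+w}\le C(\epsilon+\delta)w^{\sigma-1}.
$$
For $\zeta\in\gamma_k$ we have $\int_\RR|\zeta-x+iw|^{-\ell-1}dx\le C(h_k+w)^{-\ell}$. So the segments contribute to the left side of \eqref{rho2} at most
$$
C\sum_k\frac{h_k^r}{(h_k+w)^\ell}\Big(\frac\epsilon{h_k}+\delta\log\frac1{h_k}\Big)\le Cw^{r-\ell}\Big(\frac\epsilon w+\delta\log\frac1w\Big).
$$
Here we used $r>1$ for the terms with $h_k\le w$, and $\ell>r$ for the others. \hfill\qed

\subsection{Estimates for $z$ away from the eigenvalues}

Put $F^0(z)=(H-z)^{-1}$. If a set $J$ keeps a fixed positive distance from $\spec(H)$ and $\|\Sigma\|_{r,J}\prec\Delta^2$, then for small $\Delta$,
\begin{equation}
\label{neumann}
F=(1+F^0\Sigma)^{-1}F^0,\qquad\|(1+F^0\Sigma)^{-1}\|_{r,J}\prec1,\qquad\|F\|_{r,J}\prec1 .
\end{equation}

\begin{lem}
\label{lem:away}
The following holds for small $\Delta$.

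{\bf (1)} Condition {\rm (H2)} implies {\rm (H1)} with $s=r$.

{\bf (2)} Assume {\rm (H1)}. Let $d=\min\{\alpha,1\}/8$ and $J'=\{x:|x-e|\ge d\text{ for all }e\}$. Then $\|\scal{\phi}{R_z\psi}\|_{s,J'}\prec1$ for $\phi,\psi\in\D$. If $\phi,\psi\in\D_1$ and $z=x-iw$, with $0<w\le d/2$ and $|x-e|\ge2d$ for all $e$, then
\begin{equation}
\label{far}
\partial_z^\ell\scal{\phi}{R_z\psi}\prec w^{s-\ell}(1+|x|)^{-2}.
\end{equation}
\end{lem}

\begin{proof}
(1) We argue as in \cite[Theorem 2.1]{KM}. On $J_\infty$, use \eqref{fesh2} and \eqref{neumann} with $Q=P$. On $J_e$, use the same formulas for the operator $P_e^\perp LP_e^\perp$ on $\Ran P_e^\perp$ and the projection $Q=P-P_e$. The reduced resolvent is again $R_z^P$, and the spectrum of $QLQ$ stays away from $J_e$.

(2) The first bound holds on $J_\infty$ by assumption. On $J'\cap J_e$ it follows from \eqref{fesh2} and \eqref{neumann} with $Q=P_e$. For \eqref{far} we use, as in \cite{KM}, the identity
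$$
\scal{\phi}{R_z\psi}=\frac{\scal{(L+i)\phi}{R_z(L-i)\psi}-\scal{\phi}{(L-i)\psi}}{(z-i)^2}-\frac{\scal{\phi}{\psi}}{z-i}.
$$
The vectors $(L+i)\phi$ and $(L-i)\psi$ are combinations of fixed vectors of $\D$ with bounded coefficients. So \eqref{far} follows from the first bound and \eqref{cauchy}.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

For each $e$ we apply Proposition \ref{prop} with $Q=P_e$, with $d$ as in Lemma \ref{lem:away} and with $K_0=[e-d,e+d]$. Then $K_2\subset J_e$, and by (H1) we can take $\epsilon$ to be a constant times $\Delta^2$. Call the resulting matrix $M_e$. With $a,b$ given by \eqref{ab}, define
$$
\langle U_e\phi|=X[a],\qquad W_e\psi=Y[b].
$$
After multiplying $\phi$ and $\psi$ by constants independent of $\Delta$, we have \eqref{split} with $a^0=\langle P_e\phi|$, $b^0=P_e\psi$ and $\delta=|\Delta|$. So \eqref{XY} gives the claims on $U_e$ and $W_e$.

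\smallskip
\emph{Part (1).} The remainder $R(t)$ is polynomially bounded, since no $M_e$ has spectrum in $\CC_-$. Its transform is
$$
\tilde\rho(z)=\scal{\phi}{R_z\psi}-\sum_e\scal{U_e\phi}{(M_e-z)^{-1}W_e\psi}.
$$
Let $z=x-iw$ with $w\le d/2$. For $|x-e|\le2d$, formula \eqref{fesh2} shows that $\tilde\rho$ is the sum of the function $\rho$ of Proposition \ref{prop}, of $\scal{\phi}{R_z^{P_e}\psi}$, and of the terms with $e'\ne e$. The latter have bounded derivatives there. By \eqref{rho2} and \eqref{cauchy},
$$
\int_{|x-e|\le2d}|\tilde\rho^{(\ell)}(x-iw)|dx\prec w^{r-\ell}\Big(\frac{\Delta^2}w+|\Delta|\log\frac1w+1\Big)\prec w^{r-\ell}\Big(\frac{\Delta^2}w+1\Big).
$$
For the remaining $x$ we have \eqref{far} and $\partial_z^\ell(M_e-z)^{-1}\prec(1+|x|)^{-2}$. The integral over these $x$ is thus $O(w^{s-\ell})$. For $t\ge1$, we obtain \eqref{main1} from \eqref{inv} with $w=d/(2t)$. For $t\le1$, every term in \eqref{main1} is $O(1)$.

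\smallskip
\emph{Part (2).} The restrictions of $\sum_eU_e$ and $\sum_eW_e$ to $\Ran P\subset\D_1$ are $1+O(\Delta)$, hence boundedly invertible. So \eqref{main1}, applied to a basis of $\Ran P$, gives $\e^{itM_e}\prec1$.

To prove \eqref{Me}, let $\eta=\|H-e\|+\epsilon$ and $z=e-i\eta$. By \eqref{rho1} with $\delta=0$,
$$
F(z)=(M_e-z)^{-1}Z+O(\epsilon/\eta).
$$
Multiply by $M_e-z=O(\eta)$ on the left and by $\F(z)=O(\eta)$ on the right. This gives
$$
M_e-z=Z\F(z)+O(\epsilon\eta)=H-z+\Sigma(e-i0)+O(\epsilon\eta),
$$
which is \eqref{Me}.

\smallskip
\emph{Part (3).} The real eigenvalues of $M_e$ are semisimple because $\e^{itM_e}$ is bounded. For real $E$ we therefore have, as $w\to0_+$,
$$
iwR_{E-iw}\to\Pi_E\ \text{ strongly},\qquad iw(M_e-E+iw)^{-1}\to Q_E,
$$
where a projection is zero if $E$ is not an eigenvalue. By Lemma \ref{lem:away}(2) and the density of $\D$, the operator $L$ has no eigenvalue in $J'$. By \eqref{Me}, neither has any $M_e$. If $|E-e|<d$, then $w\tilde\rho(E-iw)\to0$ by \eqref{rho1}, and this is \eqref{proj}. Since $\D$ is dense and $U_e$, $W_e$ are onto, \eqref{proj} shows that $\Pi_E$ and $Q_E$ have the same rank. \hfill\qed

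\subsection{Proof of Theorem \ref{thm2}}

We apply Proposition \ref{prop} with $Q=P$, $d=1/8$ and $K_0=\{x:|x|\le\|L_0P\|+\|IP\|\}$, and we define $U$ and $W$ as above. Again $\epsilon$ is a constant times $\Delta^2$ and $\delta=|\Delta|$. If $\phi,\psi$ are unit vectors in $\Ran P$, then $a$ and $b$ are constant and we take $\delta=0$. In that case all constants below depend only on the data listed in the theorem.

Let $R(t)$ be the left side of \eqref{main3}. By \eqref{fesh2}, its transform is the function $\rho$ of Proposition \ref{prop}. We show that \eqref{rho2} also holds with $K_1$ replaced by its complement. For $z=x-iw$ with $x\notin K_1$, write
\begin{equation}
\label{three}
\rho=\big(g^0-X[a](M-z)^{-1}Y[b]\big)-aF^0\Sigma(1+F^0\Sigma)^{-1}F^0b+\big(aF^0b-g^0\big).
\end{equation}
The $k$th derivatives of $F^0$ and of $(M-z)^{-1}$ are $O((1+|x|)^{-k-1})$. By \eqref{XY} and $M-H=O(\epsilon)$, the $\ell$th derivative of the first term in \eqref{three} is $O((\epsilon+\delta)(1+|x|)^{-2})$. By \eqref{neumann} and \eqref{cauchy}, that of the second term is $O(\epsilon w^{r-\ell}(1+|x|)^{-2})$.

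In the $\ell$th derivative of the third term, the summands in which $F^0$ is differentiated add up to $O(\delta w^{r-\ell}(1+|x|)^{-2})$. The other summands are
$$
\tbinom{\ell}{j}a^{(j)}F^0b^{(\ell-j)}\prec\delta w^{r-\ell}(1+|x|)^{-1},\qquad0\le j\le\ell .
$$
Their integrals over $|x|\le w^{-r}$ are $O(\delta w^{r-\ell}\log(1/w))$. For $|x|>w^{-r}$ we use $F^0\prec w^r$. If $j\ge1$, then $\int_\RR|a^{(j)}(x-iw)|dx\prec\delta w^{-j}$ by \eqref{ab} and the spectral theorem, while $b^{(\ell-j)}\prec w^{j-\ell}$ by \eqref{cauchy}. If $j=0$, exchange the roles of $a$ and $b$. So the region $|x|>w^{-r}$ contributes $O(\delta w^{r-\ell})$.

Thus \eqref{rho2} holds for the integral over $\RR$. Using \eqref{inv} with $w=d/(2t)$, we find for $t\ge1$
\begin{equation}
\label{final}
R(t)\prec\jt^{-r}\big(\epsilon\jt+\delta\log(2+t)\big).
\end{equation}

For short times, note that $L$ differs from $PLP\oplus\bar L$ by a bounded off-diagonal operator of norm at most $|\Delta|\|IP\|$. Duhamel's formula gives
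\begin{equation}
\label{duhamel}
\e^{itL}-\e^{itPLP}\oplus\e^{it\bar L}\prec|\Delta|t,\qquad P\e^{itL}P-\e^{itPLP}P\prec\Delta^2t^2 .
\end{equation}
Together with \eqref{XY} and $M=PLP+O(\epsilon)$, this proves \eqref{final} for $t\le1$.

The bound \eqref{final} is \eqref{main3}, and with $\delta=0$ it is the first bound in \eqref{main2}. The second follows on multiplying by $Z^{-1}=1+O(\Delta^2)$. \hfill\qed

\subsection{Proof of Corollary \ref{cor:fgr}}

By Theorem \ref{thm2},
$$
\scal{\phi}{\e^{itL}\psi}-\scal{\phi}{\e^{it\bar L}P^\perp\psi}=\scal{P\phi}{\e^{itL}P\psi}+O(\Delta).
$$
Next, $P\e^{itL}P=\bigoplus_e\e^{itM_e}+O(\Delta)$. For $t\ge|\Delta|^{-1/2}$ this follows from Theorem \ref{thm1} with $r=s=2$. For $t\le|\Delta|^{-1/2}$, both sides equal $\e^{itL_0}P+O(\Delta)$. On the right this is due to \eqref{Me}. On the left it is due to \eqref{duhamel} and to $P_eIP_e=0$, which implies that the eigenvalues of $PLP$ are $e+O(\Delta^2)$, with total projections $P_e+O(\Delta)$.

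It remains to compare $M_e$ and $M_e^{(2)}$. We have $\Im\Lambda_e\ge0$, and $\Lambda'=\Delta^{-2}(M_e-e)$ equals $\Lambda_e+O(\Delta)$. So $\Lambda'$ has exactly one eigenvalue near each real eigenvalue of $\Lambda_e$, and the two Riesz projections differ by $O(\Delta)$. All other eigenvalues of both matrices are enclosed by a fixed contour $\Gamma$ in the open upper half plane. By (F) and Theorem \ref{thm1}(3), the eigenvalues of $M_e$ of the first kind are the eigenvalues of $L$ near $e$. They thus coincide with those of $M_e^{(2)}$. The other eigenvalues contribute to $\e^{itM_e}-\e^{itM_e^{(2)}}$ the amount
$$
\frac1{2\pi i}\oint_\Gamma\e^{it(e+\Delta^2\zeta)}\big[(\zeta-\Lambda')^{-1}-(\zeta-\Lambda_e)^{-1}\big]d\zeta\prec|\Delta| .
$$
Hence $\e^{itM_e}=\e^{itM_e^{(2)}}+O(\Delta)$ for all $t\ge0$. \hfill\qed

\appendix

\section{Proof of Theorem \ref{thm3}}

We use a Friedrichs model. Let $\mathcal H=\CC u\oplus L^2(\RR)$ and
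$$
L_0=0\oplus x,\qquad I=|u\rangle\langle v|+|v\rangle\langle u|,\qquad v=\sqrt\varrho,\quad\varrho(x)=|x|^r\e^{-|x|}.
$$
Let $\D$ be the span of $u$, $v$ and $C_c^\infty(\RR\setminus\{0\})$. Write $\hat f(t)=\int\e^{itx}f(x)dx$. Then $\hat\varrho(t)=2\Gamma(r+1)\Re(1-it)^{-r-1}$, and
$$
G(z):=\scal{v}{R_z^Pv}=-i\int_0^\infty\e^{-itz}\hat\varrho(t)dt .
$$
Since $\hat\varrho(t)\prec\jt^{-r-1}$ and $r$ is not an integer, $\|G\|_{r,\RR}<\infty$. The other matrix elements of $R_z^P$ between generators of $\D$ are zero or Cauchy transforms of $C_c^\infty$ functions. So (H2) holds. By \eqref{fesh1}, and because $\varrho$ is even,
\begin{equation}
\label{fried}
\scal{u}{R_zu}=-\frac1{z+\Delta^2G(z)},\qquad G(-iy)=-iy\int\frac{\varrho(x)\,dx}{x^2+y^2}.
\end{equation}

\smallskip
(1) Let $r>1$. Then $G$ is $C^1$ on $\overline{\CC_-}$, with bounded derivative, $G(0)=0$ and $G'(0)=\int\varrho(x)x^{-2}dx$. For small $\Delta$ we have $|z+\Delta^2G(z)|\ge|z|/2$. By \eqref{fried}, the spectral measure of $L$ in the state $u$ is $Z\delta_0+q(x)dx$, where
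$$
Z=\frac1{1+\Delta^2G'(0)}\ge\frac12,\qquad q(x)=\frac{\Delta^2\varrho(x)}{|x+\Delta^2G(x)|^2}\le4\Delta^2|x|^{r-2}.
$$
Thus $A(t)=Z+\hat q(t)$, and $\hat q(t)\to0$. We may assume that the upper limit in the theorem is finite. Then the exponential polynomial $p(t)-Z$ tends to zero, and so it decays exponentially. The upper limit therefore equals $\Theta=\limsup_{t\to\infty}t^{r-1}|\hat q(t)|$.

The tempered distribution $|x|^{r-2}$ is not a polynomial, so its Fourier transform is not supported at the origin. Choose $\chi\in C_c^\infty(\RR\setminus\{0\})$ with $c_\chi=\int\hat\chi(x)|x|^{r-2}dx\neq0$. By dominated convergence,
$$
T^{r-1}\int\chi(\tau)\hat q(T\tau)d\tau=\int\hat\chi(x)\,T^{r-2}q(x/T)\,dx\ \longrightarrow\ \Delta^2Z^2c_\chi\qquad(T\to\infty).
$$
Since $|\hat q|$ is even, this implies $\Theta\int|\chi(\tau)||\tau|^{1-r}d\tau\ge\Delta^2|c_\chi|/4$.

\smallskip
(2) Let $r<1$. As $y\to0_+$, we have $iG(-iy)=(c_r+o(1))y^r$, where $c_r=\int|x|^r(1+x^2)^{-1}dx>0$. Put $\vartheta=|\Delta|^{2/(1-r)}$. By \eqref{fried}, for each $\lambda>0$,
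$$
\int_0^\infty\e^{-\lambda\tau}A(\tau/\vartheta)d\tau=\frac{\vartheta}{\vartheta\lambda+i\Delta^2G(-i\vartheta\lambda)}\ \longrightarrow\ \frac1{\lambda+c_r\lambda^r}\qquad(\Delta\to0).
$$
Suppose that $\sup_{t\ge0}|A(t)-\e^{itM}Z|\to0$ along a sequence $\Delta\to0$, with $Z$ and $M$ depending on $\Delta$. Then $Z\to1$, eventually $\Im M\ge0$, and $Z/(\lambda-iM/\vartheta)$ has the limit displayed above. So $-iM/\vartheta\to c_r\lambda^r$ for every $\lambda>0$. This is impossible, as the left side does not depend on $\lambda$. \hfill\qed

\section{Principal parts of inverse matrix functions}

The following is a standard consequence of the local Smith form \cite{GS}. We include the proof because the size of the matrix matters in \eqref{SN}.

\begin{lem}
\label{lem:real}
Let $\Phi$ be an $m\times m$ matrix function, analytic near $\zeta$, whose determinant has a zero of order $\nu$ at $\zeta$. There are a $\nu\times\nu$ matrix $B$ with spectrum $\{\zeta\}$ and linear maps $X$, $Y$ with the following property. For all row and column functions $a$, $b$ analytic near $\zeta$, the principal part of $a\Phi^{-1}b$ at $\zeta$ is $X[a](B-z)^{-1}Y[b]$.
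\end{lem}

\begin{proof}
Germs of analytic functions at $\zeta$ form a principal ideal domain. By the Smith normal form,
$$
\Phi(z)^{-1}=E_1(z)\operatorname{diag}\big((z-\zeta)^{-\nu_j}\big)E_2(z),
$$
with $E_1$, $E_2$ analytic and invertible, $\nu_j\ge0$ and $\sum_j\nu_j=\nu$. Let $\tilde a_j$ and $\tilde b_j$ be the components of $aE_1$ and $E_2b$. Then $a\Phi^{-1}b=\sum_j\tilde a_j\tilde b_j(z-\zeta)^{-\nu_j}$.

For $\nu_j\ge1$, let $B_j$ be the upper triangular Jordan block of size $\nu_j$ with eigenvalue $\zeta$. The upper right entry of $(z-B_j)^{-1}$ is $(z-\zeta)^{-\nu_j}$. For scalar analytic $f$, the function $(f(z)-f(B_j))(z-B_j)^{-1}$ is analytic at $\zeta$. So the principal part of the $j$th summand is the upper right entry of $-\tilde a_j(B_j)(B_j-z)^{-1}\tilde b_j(B_j)$. Take $B=\bigoplus_jB_j$, let $X[a]$ consist of the first rows of the matrices $-\tilde a_j(B_j)$, and let $Y[b]$ consist of the last columns of the matrices $\tilde b_j(B_j)$.
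\end{proof}

\begin{thebibliography}{99}

\bibitem{AN} J.~Agerskov, F.~Nathan, \emph{Markovian quantum master equations are exponentially accurate in the weak coupling regime}, arXiv:2603.04504.

\bibitem{BFS} V.~Bach, J.~Fr\"ohlich, I.M.~Sigal, \emph{Return to equilibrium}, J. Math. Phys. {\bf 41} (2000), 3985--4060.

\bibitem{BZ} N.~Burq, M.~Zworski, \emph{Resonance expansions in semi-classical propagation}, Comm. Math. Phys. {\bf 223} (2001), 1--12.

\bibitem{CGH} L.~Cattaneo, G.M.~Graf, W.~Hunziker, \emph{A general resonance theory based on Mourre's inequality}, Ann. Henri Poincar\'e {\bf 7} (2006), 583--601.

\bibitem{CJN} H.D.~Cornean, A.~Jensen, G.~Nenciu, \emph{Metastable states when the Fermi Golden Rule constant vanishes}, Comm. Math. Phys. {\bf 334} (2015), 1189--1218.

\bibitem{CS} O.~Costin, A.~Soffer, \emph{Resonance theory for Schr\"odinger operators}, Comm. Math. Phys. {\bf 224} (2001), 133--152.

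\bibitem{DJ} J.~Derezi\'nski, V.~Jak\v si\'c, \emph{Spectral theory of Pauli--Fierz operators}, J. Funct. Anal. {\bf 180} (2001), 243--327.

\bibitem{DJP} J.~Derezi\'nski, V.~Jak\v si\'c, C.-A.~Pillet, \emph{Perturbation theory of $W^*$-dynamics, Liouvilleans and KMS-states}, Rev. Math. Phys. {\bf 15} (2003), 447--489.

\bibitem{Dy} E.M.~Dyn'kin, \emph{The pseudoanalytic extension}, J. Anal. Math. {\bf 60} (1993), 45--70.

\bibitem{GS} I.C.~Gohberg, E.I.~Sigal, \emph{An operator generalization of the logarithmic residue theorem and the theorem of Rouch\'e}, Math. USSR-Sb. {\bf 13} (1971), 603--625.

\bibitem{Hu} W.~Hunziker, \emph{Resonances, metastable states and exponential decay laws in perturbation theory}, Comm. Math. Phys. {\bf 132} (1990), 177--188.

\bibitem{JN} A.~Jensen, G.~Nenciu, \emph{The Fermi Golden Rule and its form at thresholds in odd dimensions}, Comm. Math. Phys. {\bf 261} (2006), 693--727.

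\bibitem{JN2} A.~Jensen, G.~Nenciu, \emph{On the Fermi Golden Rule: degenerate eigenvalues}, in: Perspectives in Operator Algebras and Mathematical Physics, Theta, Bucharest, 2008, 91--103.

\bibitem{KM} M.~K\"onenberg, M.~Merkli, \emph{On the irreversible dynamics emerging from quantum resonances}, J. Math. Phys. {\bf 57} (2016), 033302. Numbering follows arXiv:1503.02972.

\bibitem{KM2} M.~K\"onenberg, M.~Merkli, \emph{Completely positive dynamical semigroups and quantum resonance theory}, Lett. Math. Phys. {\bf 107} (2017), 1215--1233.

\bibitem{KMS} M.~K\"onenberg, M.~Merkli, H.~Song, \emph{Ergodicity of the spin-boson model for arbitrary coupling strength}, Comm. Math. Phys. {\bf 336} (2015), 261--285.

\bibitem{MRS} A.~Martinez, T.~Ramond, J.~Sj\"ostrand, \emph{Resonances for non-analytic potentials}, Anal. PDE {\bf 2} (2009), 29--60.

\bibitem{M0} M.~Merkli, \emph{Quantum Markovian master equations: resonance theory shows validity for all time scales}, Ann. Phys. {\bf 412} (2020), 167996.

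\bibitem{M1} M.~Merkli, \emph{Dynamics of open quantum systems I, oscillation and decay}, Quantum {\bf 6} (2022), 615; arXiv:2105.00015.

\bibitem{M2} M.~Merkli, \emph{Dynamics of open quantum systems II, Markovian approximation}, Quantum {\bf 6} (2022), 616; arXiv:2105.00023.

\bibitem{MS} M.~Merkli, I.M.~Sigal, \emph{A time-dependent theory of quantum resonances}, Comm. Math. Phys. {\bf 201} (1999), 549--576.

\bibitem{NR} F.~Nathan, M.S.~Rudner, \emph{Universal Lindblad equation for open quantum systems}, Phys. Rev. B {\bf 102} (2020), 115109.

\bibitem{Or} A.~Orth, \emph{Quantum mechanical resonance and limiting absorption: the many body problem}, Comm. Math. Phys. {\bf 126} (1990), 559--573.

\bibitem{PC} J.-H.~Pei, J.-F.~Chen, \emph{A nonsecular quantum master equation with detailed balance and second-order error bound}, arXiv:2611.24911.

\bibitem{SW} A.~Soffer, M.I.~Weinstein, \emph{Time dependent resonance theory}, Geom. Funct. Anal. {\bf 8} (1998), 1086--1128.

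\end{thebibliography}

\end{document}
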